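\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,indentfirst}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newcommand{\spr}{\mathrm{sp}}
\newcommand{\eff}{\mathrm{eff}}
\title{Unequal Neutrino and Antineutrino Masses as a Signal of Renormalizable Lorentz Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liu, Tian and Zhao explained the neutrino--antineutrino difference once reported by MINOS with a constant CPT-odd term, at the price of oscillations that persist at high energy. We show that the same renormalizable framework, with weakly mixed sterile states, imitates any pair of neutrino and antineutrino mass matrices over any range $E_1\le E\le E_2$. There is no active--sterile resonance, and the CPT-odd effect falls as $1/E^2$ at high energy. For two flavors, or for a difference in $\Delta m^2_{31}$ alone, $n$ sterile states give a relative error of at most $4\exp[-\pi^2n/\ln(4E_2/E_1)]$. Our model is exactly optimal among seesaws with $n$ sterile states and mass-like behavior at high energy. When all models with $N$ states are admitted and only probabilities are compared, we prove that the least error is $\exp[-\Theta(N^2)]$.
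\end{abstract}

\setlength{\parskip}{0.5\baselineskip}

\section{Introduction}

Flavor change of atmospheric and solar neutrinos is well established \cite{osc}, and it is usually attributed to neutrino masses. With two flavors the transition probability in vacuum is
\begin{equation}
P=\sin^2(2\theta)\,\sin^2\frac{\Delta m^2L}{4E}.
\end{equation}
CPT symmetry requires the same $\Delta m^2$ and $\theta$ for neutrinos and antineutrinos. Early MINOS data \cite{minos} favored instead the central values (as quoted in \cite{LTZ})
\begin{equation}\label{minos}
\begin{aligned}
\nu:&\quad \Delta m^2=2.35\times10^{-3}\ {\rm eV}^2, &\sin^2(2\theta)&=1.00,\\
\bar\nu:&\quad \Delta m^2=3.36\times10^{-3}\ {\rm eV}^2, &\sin^2(2\theta)&=0.86.
\end{aligned}
\end{equation}
Liu, Tian and Zhao \cite{LTZ} fitted these data with equal masses and a CPT-odd term of the Standard Model Extension (SME) \cite{SME}. That term is independent of energy, so their oscillation probability tends to a nonzero plateau at high energy. Their off-diagonal coefficient is $3.8\times10^{-23}$ GeV. IceCube has since limited a purely off-diagonal coefficient to about $3\times10^{-24}$ GeV \cite{IC}.

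The anomaly went away with more data \cite{minos2}, but independent mass matrices for $\nu$ and $\bar\nu$ remain a standard way to test CPT \cite{BTT,Jin}. Jin et al.\ \cite{Jin} recently obtained $|\Delta\bar m^2_{31}-\Delta m^2_{31}|\le0.57\times10^{-3}$ eV$^2$ at 90\% CL from neutrino telescopes. They also showed that a difference of this size can bias the CP phase measured by DUNE. Such mass matrices are put in by hand, and unequal particle and antiparticle masses imply a nonlocal theory \cite{Greenberg}.

In this letter we ask how closely a local, renormalizable theory can imitate them. We construct a model that does so to any accuracy and has no plateau (Result 1). We prove that it is the best seesaw of its size in the cases of main interest (Result 2). We then find, up to a constant factor, the number of states needed by any model of the minimal SME form (Result 3). Earlier approaches are compared with ours at the end of section 3.

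\section{Formalism and Model}

Consider $N$ states, of which $F\ge2$ are active and the rest are sterile. In the isotropic minimal SME, without $\nu$--$\bar\nu$ mixing, relativistic neutrinos and antineutrinos have the Hamiltonians \cite{SME}
\begin{equation}\label{H}
H=\frac{m^2}{2E}+a+cE,\qquad \bar H=\Big(\frac{m^2}{2E}-a+cE\Big)^*,
\end{equation}
where $m^2$, $a$ and $c$ are Hermitian matrices. All our statements concern Eq.~(\ref{H}), which is also the starting point of \cite{LTZ}. Matter adds a piecewise continuous potential $V(x)$ to the active block of $H$, and $-V(x)^*$ to that of $\bar H$. Both Hamiltonians come from a single matrix polynomial,
\begin{equation}\label{K}
K(p)=m^2+2ap+2cp^2,\qquad H=\frac{K(E)}{2E},\qquad \bar H=\frac{K(-E)^*}{2E}.
\end{equation}

The \emph{target} to be imitated has the $F\times F$ Hamiltonians $M_+/2E$ for neutrinos and $M_-^*/2E$ for antineutrinos, with $M_\pm$ arbitrary Hermitian matrices. Write $M_\pm=M_0\pm M_1$. Let $\spr(X)$ be the largest minus the smallest eigenvalue of $X$, and put $d=\spr(M_1)>0$.

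Adding multiples of the identity to $M_\pm$ changes no probability. We may therefore take $M_0\ge0$, and arrange that zero is an eigenvalue of $M_1$ of the highest multiplicity. Then
\begin{equation}\label{M1}
M_1=\sum_{l=1}^r\sigma_lg_l\,v_lv_l^\dagger,\qquad \sigma_l=\pm1,\quad 0<g_l\le d,\quad r\le F-1,
\end{equation}
with orthonormal $v_l$. We have $r=1$ for two flavors, and also for three flavors if only $\Delta m^2_{31}$ differs.

In the variable $p$ the target is $M_0+M_1\,\sgn p$. The task is thus to produce the sign function on
\[
W=[-E_2,-E_1]\cup[E_1,E_2],\qquad 0<E_1<E_2 .
\]

We use Zolotarev's solution of this approximation problem, as stated in section 3 of \cite{BT}. Let $\zeta_k$ be the least value of $\max_W|R(p)-\sgn p|$ over rational functions $R$ whose numerator and denominator have degree at most $k$. Put $\ell_0=E_1/E_2$ and $\ell_0'=\sqrt{1-\ell_0^2}$, and let $\mathbf K$ be the complete elliptic integral of the first kind. Then
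\begin{equation}\label{zol}
e^{-\gamma k/2}\le\zeta_k\le4e^{-\gamma k/2},\qquad
\gamma=\frac{2\pi\mathbf K(\ell_0)}{\mathbf K(\ell_0')}\ge\frac{\pi^2}{\ln(4E_2/E_1)}.
\end{equation}
(In the notation of \cite{BT}, $\zeta_k=2\sqrt{Z_k}/(1+Z_k)$, with $e^{-\gamma k}\le Z_k\le\min(1,4e^{-\gamma k})$.) For $k=2n$ the optimum is attained by
\begin{equation}\label{z}
z_n(p)=Cp\,\frac{\prod_{j=1}^{n-1}(p^2+\xi_{2j})}{\prod_{j=1}^{n}(p^2+\xi_{2j-1})}
=\sum_{j=1}^nw_j\frac{2\kappa_jp}{p^2+\kappa_j^2}.
\end{equation}
Here $\xi_j=E_1^2\,{\rm sc}^2(j\mathbf K(\ell_0')/2n;\ell_0')$ and $\kappa_j=\sqrt{\xi_{2j-1}}$, and $C>0$ centers the range of $z_n$ on $[E_1,E_2]$ at 1. The $\xi_j$ increase with $j$, so zeros and poles interlace and every $w_j$ is positive.

Our model has $rn$ sterile states, labeled $(j,l)$, and one free scale $\Lambda>0$, the sterile mass squared. With A denoting the active block, its nonzero entries are the following and their Hermitian conjugates:
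\begin{equation}\label{model}
\begin{gathered}
m^2_{\rm AA}=M_0+\sum_{j,l}w_jg_l\,v_lv_l^\dagger,\qquad
m^2_{{\rm A},jl}=\sqrt{\Lambda w_jg_l}\;v_l,\qquad
m^2_{jl,jl}=\Lambda,\\
a_{{\rm A},jl}=-\frac{\sigma_l\sqrt{\Lambda w_jg_l}}{2\kappa_j}\,v_l,\qquad
c_{jl,jl}=\frac{\Lambda}{2\kappa_j^2}.
\end{gathered}
\end{equation}
The matrix $m^2$ is $M_0\oplus0$ plus positive rank-one terms, so no mass squared is negative. The active blocks of $a$ and $c$ vanish. Gauge invariance requires one Higgs field in the active--sterile entries of $a$, which gives an operator of dimension four. The model is therefore local and power-counting renormalizable.

For any model, let $A$, $B$ and $D$ be the active, active--sterile and sterile blocks of $K$. The seesaw matrix is $K_\eff=A-BD^{-1}B^\dagger$. In our model, with $t_j=p/\kappa_j$, the columns of $B$ are $\sqrt{\Lambda w_jg_l}\,(1-\sigma_lt_j)v_l$, and $D$ is diagonal with entries $\Lambda(1+t_j^2)$. Hence $D\ge\Lambda$ for all real $p$, and no resonance occurs when $\Lambda$ is large. The identity
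\[
1-\frac{(1-\sigma_lt_j)^2}{1+t_j^2}=\sigma_l\frac{2\kappa_jp}{p^2+\kappa_j^2}
\]
shows that each sterile state supplies one term of Eq.~(\ref{z}), with no CPT-even remainder:
\begin{equation}\label{Keff}
K_\eff(p)=M_0+z_n(p)\,M_1 .
\end{equation}
Since $(1-\sigma_lt_j)^2\le2(1+t_j^2)$, the active--sterile mixing obeys, at every energy,
\begin{equation}\label{mix}
\theta_s^2\equiv\|D^{-1}B^\dagger\|^2\le\frac{2d}{\Lambda}\sum_jw_j .
\end{equation}

Two estimates will take us from Eq.~(\ref{Keff}) to probabilities.

\noindent\textbf{Lemma 1.} \emph{Let $h(x)$, $0\le x\le L$, be Hermitian with blocks $A(x)$, $B$, $D$, where $B$ and $D$ are constant and $D$ is invertible. Put $h_\eff=A-BD^{-1}B^\dagger$ and}
\[
\eta=\|D^{-1}B^\dagger\|\,(2+\Phi),\qquad \Phi=\int_0^L\|h_\eff\|\,dx .
\]
\emph{The probabilities that $h$ and $h_\eff$ give for transitions within the first block differ by at most $2\eta^2$.}

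\noindent\emph{Proof.} Let $\iota$ and $\iota'$ be the inclusions of the two blocks, and let $S$ and $S_\eff$ be the evolution operators. Put $X=-D^{-1}B^\dagger$ and $J=\iota+\iota'X$. Then $hJ-Jh_\eff=-\iota'Xh_\eff$. Integrating the $x$ derivative of $S(L,x)JS_\eff(x,0)$ gives
\begin{equation}\label{duh}
S\iota-\iota S_\eff=\iota'XS_\eff-S\iota'X+i\int_0^LS(L,x)\,\iota'Xh_\eff(x)S_\eff(x,0)\,dx ,
\end{equation}
where omitted arguments are $(L,0)$. The right side has norm at most $\eta$. Hence $\|\iota'^\dagger S\iota\|\le\eta$, and the same holds on every subinterval.

By unitarity, $\|\iota^\dagger S\iota'\|^2$ and $\|\iota'^\dagger S\iota\|^2$ both equal one minus the square of the least singular value of $\iota^\dagger S\iota$. So $\|\iota^\dagger S\iota'\|\le\eta$ on every subinterval too. Multiplying Eq.~(\ref{duh}) by $\iota^\dagger$ now gives
\[
\|\iota^\dagger S\iota-S_\eff\|\le\eta\|X\|(1+\Phi)\le\eta^2 .
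\]
Amplitudes have modulus at most 1, and the claim follows. $\square$

\noindent\textbf{Lemma 2.} \emph{If two Hamiltonians differ by a constant Hermitian matrix $Y$, their probabilities differ by at most $\spr(Y)L/2$.}

\noindent\emph{Proof.} Shift $Y$ by a multiple of the identity so that $\|Y\|=\spr(Y)/2$. By Duhamel's formula the evolved states obey $\|\psi-\phi\|\le\|Y\|L$. Any probability differs by at most $\sqrt{1-|\langle\psi|\phi\rangle|^2}\le\|\psi-\phi\|$. $\square$

\section{Results and Discussions}

Let $P$ be any active-flavor probability of the model (\ref{model}), for neutrinos or antineutrinos, in any matter profile. Let $P^{\rm T}$ be the same probability for the target, and $P^0$ that for the CPT-conserving theory with mass matrix $M_0$. We take $\eta$ from Lemma 1 with $h$ the full Hamiltonian. By Eq.~(\ref{mix}), $\eta=O(\Lambda^{-1/2})$.

\noindent\textbf{Result 1.} \emph{For every pair $M_\pm$ the model satisfies}
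\begin{align}
|P-P^{\rm T}|&\le\zeta_{2n}\,\frac{dL}{4E}+2\eta^2 &&\text{for } E_1\le E\le E_2,\label{r1a}\\
|P-P^0|&\le\frac{dL}{2E^2}\sum_jw_j\kappa_j+2\eta^2&&\text{for all } E.\label{r1b}
\end{align}

\noindent\emph{Proof.} Lemma 1 replaces $K$ by Eq.~(\ref{Keff}) at a cost of $2\eta^2$. For neutrinos, the resulting Hamiltonian differs from the target by $(z_n(E)-1)M_1/2E$, and from the CPT-conserving one by $z_n(E)M_1/2E$. Since $z_n$ is odd, the differences for antineutrinos are minus the complex conjugates of these. Apply Lemma 2, with $|z_n(E)-1|\le\zeta_{2n}$ in the first case and $0<z_n(E)\le2\sum_jw_j\kappa_j/E$ in the second. $\square$

Thus the model behaves as if the masses were unequal inside the chosen range. CPT symmetry is restored both far above and far below it, since $z_n$ vanishes at $0$ and at $\infty$.

As an example, take Eq.~(\ref{minos}) and the range 1--10 GeV. We use these values to compare with \cite{LTZ}, not because they are still favored. With real mass matrices of the same ordering, they give $r=1$ and $d=7.4\times10^{-4}$ eV$^2$. For $n=2$ the parameters have closed forms. With $\ell_{j+1}=2\sqrt{\ell_j}/(1+\ell_j)$ and $\tau-1/\tau=2/\sqrt{\ell_1}$, $\tau>1$,
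\begin{equation}
\begin{gathered}
\zeta_4=\frac{1-\ell_2}{1+\ell_2}=0.019,\qquad
w_1=w_2=\frac{2}{(1+\ell_2)\sqrt{1+\ell_1}}=0.812,\\
\kappa_{1,2}=\sqrt{E_1E_2}\,\tau^{\mp1}=1.06\ {\rm GeV},\ 9.40\ {\rm GeV}.
\end{gathered}
\end{equation}
Choose $\Lambda=(1\ {\rm keV})^2$. The entries of $c$ are then $4.4\times10^{-13}$ and $5.7\times10^{-15}$, and $\theta_s<5\times10^{-5}$. Take the least eigenvalue of $M_0$ to be zero and $\|V\|\le5\times10^{-13}$ eV. For $E\ge1$ GeV and any path through the Earth, $\Phi<170$ and so $2\eta^2<2\times10^{-4}$.

Apart from this small term, Eq.~(\ref{r1a}) says that both MINOS curves at 735 km are reproduced to within $0.013\,({\rm GeV}/E)$. Across the Earth's diameter, Eq.~(\ref{r1b}) gives $1.3\times10^{-3}$ at 400 GeV and $2\times10^{-4}$ at 1 TeV. The plateau of \cite{LTZ} has an oscillation amplitude of $0.11$ at these and all higher energies. The CPT-odd part of our effective Hamiltonian has a level splitting of $6\times10^{-27}$ GeV at 1 TeV, compared with $2.3\times10^{-22}$ GeV in \cite{LTZ}.

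The three-flavor scenario of \cite{Jin} also has $r=1$. By Eq.~(\ref{zol}), five sterile states reproduce its $\Delta\bar m^2_{31}-\Delta m^2_{31}$ to better than 1.1\% from 0.1 to 100 GeV.

Next we ask whether another seesaw could be more accurate. Its error is measured, modulo the identity matrix, by
\[
\mathcal E=\max_{p\in W}\ \spr\big(K_\eff(p)-M_0-M_1\,\sgn p\big).
\]

\noindent\textbf{Result 2.} \emph{Every model (\ref{H}) with $n\ge1$ sterile states and $D$ invertible on $W$ has $\mathcal E\ge\zeta_{2n+2}\,d$. Suppose also that its active splittings fall at least as $1/E$, in the sense that $\spr(K_\eff)$ stays bounded as $|p|\to\infty$. Then $\mathcal E\ge\zeta_{2n}\,d$. For $r=1$ the model (\ref{model}) attains this bound.}

\noindent\emph{Proof.} Let $v$ and $v'$ be unit eigenvectors of $M_1$ for its largest and smallest eigenvalues, and put $\varphi(X)=v^\dagger Xv-v'^\dagger Xv'$. Then $|\varphi(X)|\le\spr(X)$ and $\varphi(M_1)=d$. The function $R=\varphi(K_\eff-M_0)/d$ therefore approximates $\sgn p$ on $W$ to within $\mathcal E/d$.

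By Cramer's rule, $R$ is a polynomial of degree at most $2n+2$ divided by $\det D$, which has degree at most $2n$. If $R$ is bounded at infinity, its numerator also has degree at most $2n$. Both bounds now follow from the definition of $\zeta_k$. Equality for our model follows from Eq.~(\ref{Keff}). $\square$

Without sterile states, as in \cite{LTZ}, $R$ is a quadratic polynomial. Its odd part is linear and approximates $\sgn p$ at least as well, so $\mathcal E/d\ge(E_2-E_1)/(E_2+E_1)$. For 1--10 GeV this is 82\%. One, two and three sterile states lower the error to 27\%, 1.9\% and less than 0.14\%.

Result 2 concerns the seesaw matrix, whereas experiments see only probabilities. A general model might use large mixing, resonances, or a large energy shift common to all active flavors. To cover all of these, put $u=L/2E$ and fix any $U>0$. The \emph{error} of a model is the largest value of $|P-P^{\rm T}|$ in vacuum, over all active channels of neutrinos and antineutrinos, $E_1\le E\le E_2$ and $0\le u\le U$. Let $\varepsilon_N$ be the infimum of the error over all $N\times N$ models (\ref{H}). Adding a decoupled state shows that $\varepsilon_N$ does not increase with $N$.

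\noindent\textbf{Result 3.} \emph{Suppose that the target violates CPT, meaning that $P^{\rm T}(\nu_\alpha\to\nu_\beta)$ and $P^{\rm T}(\bar\nu_\beta\to\bar\nu_\alpha)$ are different functions of $u$ for some $\alpha,\beta$. Then $\varepsilon_N>0$ for all $N$, and as $N\to\infty$}
\begin{equation}\label{r3}
\frac{\gamma N^2}{8F(F-1)}-O(N)\ \le\ \ln\frac1{\varepsilon_N}\ \le\ \gamma N(N-1)+O(\ln N).
\end{equation}
\emph{The constants in the $O$ terms depend only on the target, $W$ and $U$.}

\noindent\emph{Proof of the right inequality.} Take any model, with error $\varepsilon$, and define
\[
\Pi(p,u)=|\langle\beta|e^{-iK(p)u}|\alpha\rangle|^2 .
\]
At $p=E$ this is $P(\nu_\alpha\to\nu_\beta)$. At $p=-E$ it is $P(\bar\nu_\beta\to\bar\nu_\alpha)$, by Eq.~(\ref{K}) and $K^*=K^T$. For $s>0$ consider the Laplace transform
\begin{equation}
R_s(p)=s\int_0^\infty e^{-su}\,\Pi(p,u)\,du
=s\,\langle\beta|\Big[(s+i\,{\rm ad}_{K(p)})^{-1}\big(|\alpha\rangle\langle\alpha|\big)\Big]|\beta\rangle ,
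\end{equation}
where ${\rm ad}_KX=[K,X]$. By Cramer's rule, $R_s$ is a polynomial in $p$ divided by the polynomial
\[
\det(s+i\,{\rm ad}_{K(p)})=s^N\prod_{j<l}\big[s^2+(\lambda_j-\lambda_l)^2\big],
\]
where $\lambda_j$ are the eigenvalues of $K(p)$. This denominator is positive for real $p$. Since $\lambda_j=O(p^2)$, its degree is at most $k=2N(N-1)$. Since $0\le R_s\le1$ on the real axis, the numerator also has degree at most $k$.

Define $\Pi^\pm(u)$ and $R^\pm_s$ in the same way, with $M_\pm$ in place of $K(p)$. The numbers $R_s^\pm$ do not depend on $p$. Splitting the integral at $u=U$ gives
\[
|R_s(p)-R_s^\pm|\le\varepsilon+e^{-sU}\qquad\text{for } \pm p\in[E_1,E_2].
\]
Put $G(s)=R_s^+-R_s^-$. When $G\ne0$, the rational function $(2R_s-R_s^+-R_s^-)/G$ approximates $\sgn p$ on $W$ to within $2(\varepsilon+e^{-sU})/|G|$. Hence, for every $s>0$,
\begin{equation}\label{low}
\varepsilon_N\ge\tfrac12|G(s)|\,\zeta_{2N(N-1)}-e^{-sU}.
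\end{equation}

By assumption, $\Pi^+-\Pi^-$ is a nonzero finite sum of oscillating exponentials. Let its first nonvanishing derivative at $u=0$ have order $\omega$ and value $G_0$. Integration by parts gives $G(s)=G_0s^{-\omega}+O(s^{-\omega-1})$. Put $x=\gamma N(N-1)$ and $s=2x/U$. Equations (\ref{zol}) and (\ref{low}) then give, for large $N$,
\[
\varepsilon_N\ge\frac{|G_0|}{8}\Big(\frac U{2x}\Big)^{\omega}e^{-x}.
\]
This is the right inequality. By monotonicity it also shows that $\varepsilon_N>0$ for every $N$. $\square$

\noindent\emph{Proof of the left inequality.} We use two layers of sterile states. The first gives all active flavors a common energy shift proportional to $z_n(p)$, which alone would be unobservable. The second responds to this shift and produces a function of $z_n(p)$. The numbers of states add, while the degrees multiply.

We first choose the function. For an integer $b\ge1$ let
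\[
q(y)=\int_0^y(1-t^2)^b\,dt\Big/\int_0^1(1-t^2)^b\,dt .
\]
It is odd, has degree $2b+1$, and $q(1)=1$. The denominator is at least $\int_0^1(1-t)^bdt=1/(b+1)$. Also $|1-t^2|\le3|1-t|$ on $[0,2]$. Hence $|q(y)-1|\le3^b|y-1|^{b+1}$ on $[0,2]$, and
\begin{equation}\label{comp}
|q(z_n(p))-\sgn p|\le\tfrac13(3\zeta_{2n})^{b+1}\qquad\text{on }W .
\end{equation}
Put $y_l=l\,y_0$ with $y_0>2$, and expand in partial fractions,
\[
Q(y)\equiv q(y)\prod_{l=1}^{2b+1}\Big(1-\frac y{y_l}\Big)^{-1}=\varrho_0+\sum_{l=1}^{2b+1}\frac{\varrho_l}{y-y_l}.
\]
The coefficients $\varrho_l$ are real, and $Q\to q$ uniformly on $[-2,2]$ as $y_0\to\infty$.

Now we build the second layer. Let $\chi_l$ be the least eigenvalue of $\varrho_lM_1$. The matrix $\varrho_lM_1-\chi_l$ is positive semidefinite and singular, so it equals $\Gamma_l\Gamma_l^\dagger$ for some $F\times(F-1)$ matrix $\Gamma_l$. Put $\Gamma=(\Gamma_1,\dots,\Gamma_{2b+1})$ and $Y=\bigoplus_ly_l\mathbf 1_{F-1}$. On $F+(F-1)(2b+1)$ states define
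\begin{equation}\label{Kp}
K'(p)=\begin{pmatrix}M_0+\varrho_0M_1+\Lambda'z_n(p)\mathbf 1_F&\sqrt{\Lambda'}\,\Gamma\\ \sqrt{\Lambda'}\,\Gamma^\dagger&\Lambda'Y\end{pmatrix}.
\end{equation}
Subtract $\Lambda'z_n(p)$ times the full identity matrix, which changes no probability. The lower block becomes $\Lambda'(Y-z_n)$. It is at least $\Lambda'(y_0-2)$ on $W$, where $|z_n|\le2$. The seesaw matrix is then
\[
M_0+\varrho_0M_1+\sum_l\frac{\Gamma_l\Gamma_l^\dagger}{z_n-y_l}
=M_0+Q(z_n)M_1-\sum_l\frac{\chi_l}{z_n-y_l}\,\mathbf 1_F .
\]
It does not depend on $\Lambda'$, and the mixing is $O(\Lambda'^{-1/2})$. By Lemma 1, the active probabilities of $K'$ tend to those of $M_0+Q(z_n)M_1$ as $\Lambda'\to\infty$, uniformly for $p\in W$ and $u\le U$.

Finally we build the first layer. The matrix $K'$ is a constant plus $z_n(p)$ times a constant matrix of rank $F$. Apply Eq.~(\ref{model}) with all states of $K'$ in the role of the active ones, and with these two constant matrices in place of $M_0$ and $M_1$. This adds $Fn$ states and gives a model of the form (\ref{H}) whose seesaw matrix is exactly $K'$. If necessary, adding a multiple of the identity makes its $m^2$ positive. By Lemma 1, its probabilities tend uniformly to those of $K'$ as $\Lambda\to\infty$.

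Take $\Lambda\to\infty$, then $\Lambda'\to\infty$, then $y_0\to\infty$. Lemma 2 and Eqs.~(\ref{zol}) and (\ref{comp}) give
\begin{equation}
\varepsilon_N\le\frac{dU}{6}\big(12e^{-\gamma n}\big)^{b+1}
\quad\text{if}\quad N\ge F(n+1)+(F-1)(2b+1).
\end{equation}
For large $N$, the choice $n=\lfloor N/(2F)\rfloor$ and $b=\lfloor N/(4(F-1))\rfloor-2$ meets this condition and yields the left inequality. $\square$

As $\varepsilon\to0$, the least number of states that reaches accuracy $\varepsilon$ is therefore of order $\sqrt{\ln(1/\varepsilon)/\gamma}$. For a wide energy range, $1/\gamma\simeq\ln(4E_2/E_1)/\pi^2$. Our upper and lower bounds on this number differ asymptotically by the factor $\sqrt{8F(F-1)}$, which is 4 for two flavors. We have not found the exact constant.

The two-layer construction needs large hierarchies and a large common shift of the active energies. It settles what oscillation probabilities allow, but the physical proposal is Eq.~(\ref{model}). The parameters of that model are chosen rather than derived from a symmetry. We have not studied its loop corrections or cosmology, and we have made no fit to data.

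We close by comparing with earlier work. Independent masses for $\nu$ and $\bar\nu$ were proposed and applied to MINOS in \cite{BL}, and nonlocal field theories with CPT violation continue to be developed \cite{COT}. Liu, Tian and Zhao \cite{LTZ} argued that different energy ranges can separate such masses from SME terms. Result 1 shows that, once sterile states are allowed, the difference within any finite range can be made arbitrarily small. Result 3 shows that it never vanishes, in keeping with \cite{Greenberg}, and gives its size.

The puma models \cite{puma} accommodate MINOS-type differences with three flavors, using Lorentz-violating terms that grow with energy and are mostly nonrenormalizable. Other sources of a $\nu$--$\bar\nu$ difference are a sterile state with a new matter potential \cite{ENW}, CPT-odd active--sterile resonances \cite{HP}, and scattering on dark matter \cite{DM}. The dark matter effect can also fade at high energy, above a resonance. These mechanisms each predict a particular energy dependence. To our knowledge, no earlier work realizes arbitrary $M_\pm$ with a controlled error or bounds the number of states required.

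Several of our ingredients are borrowed. The Lorentz-violating seesaw is due to Kosteleck\'y and Mewes \cite{bicycle}, and Lorentz violation is passed from sterile to active states in \cite{GSS}. Zolotarev's function, and its realization by extra fermions, are familiar in lattice QCD \cite{lattice}. The polynomial $q$ and the composition of sign approximants come from numerical linear algebra \cite{NLA}. Eliminating heavy states layer by layer resembles the perturbative gadgets of \cite{KKR}.

\section{Summary}

The minimal SME with weakly mixed sterile states can imitate any difference between the neutrino and antineutrino mass matrices over a finite energy range, with no plateau at high energy. Two sterile states reproduce the difference once seen by MINOS to 2\%. Five reproduce a difference in $\Delta m^2_{31}$ to about 1\% over three decades of energy. In both cases no seesaw of the same size with mass-like high-energy behavior is more accurate. Among all $N$-state models the least error in the probabilities is $\exp[-\Theta(N^2)]$. CPT tests at GeV energies therefore probe local, renormalizable physics that TeV limits on constant SME coefficients do not cover.

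\begin{thebibliography}{99}
\bibitem{osc} Y. Fukuda et al. (Super-Kamiokande), Phys. Rev. Lett. 81, 1562 (1998); Q. R. Ahmad et al. (SNO), Phys. Rev. Lett. 89, 011301 (2002).
\bibitem{minos} P. Adamson et al. (MINOS), Phys. Rev. Lett. 107, 021801 (2011).
\bibitem{LTZ} C. Liu, J.-t. Tian and Z.-h. Zhao, \emph{MINOS Anomaly as A Signal of Lorentz Violation}, arXiv:1106.5927.
\bibitem{SME} D. Colladay and V. A. Kosteleck\'y, Phys. Rev. D 58, 116002 (1998); V. A. Kosteleck\'y and M. Mewes, Phys. Rev. D 69, 016005 (2004) and 85, 096005 (2012).
\bibitem{IC} M. G. Aartsen et al. (IceCube), Nature Phys. 14, 961 (2018).
\bibitem{minos2} P. Adamson et al. (MINOS), Phys. Rev. Lett. 108, 191801 (2012).
\bibitem{BTT} G. Barenboim, C. A. Ternes and M. T\'ortola, arXiv:2005.05975.
\bibitem{Jin} M. Jin, G. Barenboim, C. A. Arg\"uelles, P. Fern\'andez-Men\'endez and I. Martinez-Soler, arXiv:2606.20830.
\bibitem{Greenberg} O. W. Greenberg, Phys. Rev. Lett. 89, 231602 (2002).
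\bibitem{BT} B. Beckermann and A. Townsend, \emph{On the singular values of matrices with displacement structure}, arXiv:1609.09494.
\bibitem{BL} G. Barenboim, L. Borissov, J. Lykken and A. Yu. Smirnov, JHEP 10 (2002) 001; G. Barenboim and J. Lykken, Phys. Rev. D 80, 113008 (2009).
\bibitem{COT} M. Chaichian, M. Oksanen and A. Tureanu, arXiv:2601.04037.
\bibitem{puma} J. S. D\'iaz and V. A. Kosteleck\'y, arXiv:1108.1799.
\bibitem{ENW} N. Engelhardt, A. E. Nelson and J. R. Walsh, arXiv:1002.4452.
\bibitem{HP} S. Hollenberg and H. P\"as, arXiv:0904.2167.
\bibitem{DM} S.-F. Ge and H. Murayama, arXiv:1904.02518; K.-Y. Choi, E. J. Chun and J. Kim, arXiv:1909.10478; M. Sen and A. Yu. Smirnov, arXiv:2306.15718.
\bibitem{bicycle} V. A. Kosteleck\'y and M. Mewes, Phys. Rev. D 70, 031902 (2004).
\bibitem{GSS} G. F. Giudice, S. Sibiryakov and A. Strumia, arXiv:1109.5682.
\bibitem{lattice} J. van den Eshof et al., arXiv:hep-lat/0202025; T.-W. Chiu, Phys. Rev. Lett. 90, 071601 (2003).
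\bibitem{NLA} C. Kenney and A. J. Laub, SIAM J. Matrix Anal. Appl. 12, 273 (1991); Y. Nakatsukasa and R. W. Freund, SIAM Rev. 58, 461 (2016).
\bibitem{KKR} J. Kempe, A. Kitaev and O. Regev, SIAM J. Comput. 35, 1070 (2006).
\end{thebibliography}
\end{document}
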